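\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,enumerate}
\usepackage[colorlinks=true]{hyperref}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem*{theorem}{Theorem}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Om}{\Omega}
\newcommand{\e}{\varepsilon}
\newcommand{\la}{\lambda}
\newcommand{\del}{\partial}
\newcommand{\n}{\nabla}
\newcommand{\fm}{\mathfrak{m}}
\newcommand{\fr}{\mathfrak{r}}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\inr}{inr}
\DeclareMathOperator{\inte}{int}
\DeclareMathOperator{\conv}{conv}
\DeclareMathOperator{\dv}{div}

\begin{document}

\title[Hyperbolic solutions of the Bernoulli problem]{Convex hyperbolic solutions and the foliation question for the interior Bernoulli problem}
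\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We treat the gradient of the capacitary potential as a curvature function and apply a convexity preserving flow without global terms to the interior Bernoulli problem in bounded convex domains of $\R^n$, $n\ge3$. For every parameter above the Bernoulli constant we obtain, besides the known elliptic solution, a hyperbolic solution that is convex and real analytic. In $C^2$ domains these solutions shrink to the harmonic centre. We then show that the solutions need not foliate the domain as they do in a ball. In every dimension $n\ge3$ there is a smooth, strictly convex domain which has two disjoint convex solutions and admits no foliation by solutions.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Let $n\ge3$ and let $\Om\subset\R^n$ be a bounded convex domain. For a compact set $K\subset\Om$ let $u_K$ be its capacitary potential: $u_K$ is harmonic in $\Om\setminus K$, equals $1$ on $K$ and vanishes outside $\Om$. Given $\la>0$, the \emph{interior Bernoulli problem} asks for a set $K$ with
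\begin{equation}\label{B}
|\n u_K|=\la\quad\text{on }\del K.
\end{equation}

If $\Om$ is the unit ball, the concentric ball of radius $\varrho$ solves \eqref{B} with $\la=(n-2)/(\varrho-\varrho^{n-1})$. So there are two such solutions for each $\la$ above a critical value. In the terminology of Beurling \cite{Beu}, the larger one is \emph{elliptic} and the smaller one is \emph{hyperbolic}. The two families meet at the critical value, and together their boundaries foliate the punctured ball.

The question of how much of this survives in a general convex domain goes back to Flucher and Rumpf \cite{FR}. The elliptic half of the picture is well understood. There is a \emph{Bernoulli constant} $\la_\Om$ such that \eqref{B} is solvable exactly for $\la\ge\la_\Om$, and then there is a maximal solution, which is convex \cite{HS}. The maximal solutions form an elliptic family, and the solution for $\la=\la_\Om$ is unique \cite{CT1,BS}. Hyperbolic solutions are unstable, and monotone methods do not reach them. Henrot and Onodera \cite{HO} constructed local foliations by hyperbolic solutions with an implicit function theorem. They ask whether the foliation structure of the ball appears in a general convex domain \cite[Sec.~1]{HO}.

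We settle two parts of this question. Convex hyperbolic solutions exist in the whole range $\la>\la_\Om$, while the foliation fails in general.

We use barriers and a convexity preserving flow, as do Bryan, Ivaki and Scheuer \cite{BIS} for curvature equations $F(\kappa)=f$. They use the flow
\begin{equation}\label{flow}
\dot x=\Big(\frac1F-\frac1f\Big)\nu,
\end{equation}
which contains no global term. Barriers confine the flow, the inverse concavity of $F$ keeps it convex, and no energy is needed. Our flow has the same form, with $f=\la$ and $F$ replaced by the nonlocal quantity $|\n u_K|$. It obeys the same comparison principle as a curvature function. Moreover, by an inequality of Borell, its reciprocal is concave under Minkowski addition, which is the counterpart of inverse concavity. In outline, the results are as follows.

\begin{theorem}
For every $\la>\la_\Om$, problem \eqref{B} has a convex, real analytic, hyperbolic solution. If $\del\Om$ is of class $C^2$, these solutions can be chosen to converge to the harmonic centre of $\Om$ as $\la\to\infty$. For some smooth, strictly convex domains, all solutions with $\la$ close to $\la_\Om$ stay away from the harmonic centre, and the solutions do not foliate the domain.
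\end{theorem}

Precise statements are in Section~\ref{sec:results}. We add some comments on the proofs.

We run our flow in discrete time. One step replaces $K$ by a superlevel set of $u_K$ and then passes to an inner parallel body. Steps of this kind are the basis of Acker's operator method \cite{Ack}; see also \cite{GGS}. Started from an upper barrier, the flow converges to the elliptic solution. To catch an unstable stationary point, we add one scalar unknown that controls the size of $K$, update it in the direction opposite to the flow, and apply Schauder's theorem. This reversal is the classical device behind fixed point theorems of expansion type; cf.\ \cite{Ama}.

The counterexample is a long domain whose cross-section changes slowly. Small solutions sit where the cross-section has the largest harmonic radius. Solutions with $\la$ near $\la_\Om$ sit where the cylinder over the cross-section has the smallest Bernoulli constant. These two ways of measuring a cross-section are not proportional, and this allows us to separate the two places.

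\section{Definitions and notation}

We write $B$ for the closed unit ball. A \emph{convex body} $K$ is a compact convex set with interior points; $h_K$ is its support function and $\inr K$ its inradius. We put
\[
K\ominus dB=\{x: x+dB\subset K\},\qquad \Om[d]=\bar\Om\ominus dB,\qquad K^\e=\{u_K\ge1-\e\},
\]
where $0<\e<1$. Normals $\nu$ point outward. It is convenient to work with the \emph{level} $\ell=1/\la$.

\begin{defn}
Let $\Om$ be a bounded convex domain.
\begin{enumerate}[(i)]
\item A \emph{solution of level $\ell$} is the closure $K\subset\Om$ of a nonempty open set with $C^2$ boundary such that $|\n u_K|=1/\ell$ on $\del K$.
\item A \emph{lower barrier of level $\ell$} is a convex body $C\subset\Om$ with
\begin{equation}\label{barrier}
u_C\ge1-\dist(\cdot,C)/\ell.
\end{equation}
Equivalently, $C+\e\ell B\subset C^\e$ for all $\e\in(0,1)$.
\item $\ell_\Om$ is the supremum of the levels of lower barriers, and $\la_\Om=1/\ell_\Om$.
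\item A convex solution $K$ of level $\ell$ is \emph{hyperbolic} if there are $c>0$ and a convex body $C$ with $K\subset\inte C$ such that $(1-\tau)K+\tau C$ is a lower barrier of level $\ell+c\tau$ for all $\tau\in[0,1]$.
\end{enumerate}
\end{defn}

Condition (iv) says that enlarging $K$ lowers the gradient at a linear rate, as it does for the small balls in the introduction. Lemma~\ref{barriers} and Theorem~\ref{thm:exist} show that $\la_\Om$ is the Bernoulli constant.

Let $G(x,z)=|x-z|^{2-n}-H_\Om(x,z)$ be the Green function of $\Om$. The \emph{harmonic radius} is
\[
r_\Om(z)=H_\Om(z,z)^{-\frac1{n-2}}.
\]
Both $\ell_\Om$ and $r_\Om$ increase with the domain and scale like a length. For an unbounded convex domain we define them as suprema over bounded convex subdomains.

\begin{defn}
A \emph{foliation of $\Om$ by solutions} is a continuous function $f\colon\Om\to[0,1)$ that vanishes at exactly one point and such that, for each $s\in(0,1)$, the set $\{f\le s\}$ is a solution of some level with boundary $\{f=s\}$.
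\end{defn}

We also need potentials in unbounded domains. A \emph{convex pair} $(\Om,K)$ consists of a convex domain $\Om$ contained in a slab and a closed convex set $K\subset\Om$ of dimension at least $n-1$ with $\dist(K,\del\Om)>0$. Then $u_K$ denotes the bounded potential, which is continuous on $\R^n$. We use the following known facts.

\begin{enumerate}[(P1)]
\item If $(\Om,K)$ is a bounded convex pair, then $K^\e$ is convex and $\n u_K\ne0$ in $\Om\setminus K$ \cite{Gab,Lew}. For convex bodies $K_0,K_1\subset\Om$ and $\tau\in[0,1]$, Borell's inequality \cite{Bor} states that
\[
(1-\tau)K_0^\e+\tau K_1^\e\subset\big((1-\tau)K_0+\tau K_1\big)^\e.
\]
\item In subdomains of a slab the maximum principle holds for bounded functions, and $u_K(x)\le c^{-1}e^{-c\dist(x,K)}$, where $c>0$ depends only on $n$ and the width of the slab. If convex pairs $(\Om_j,K_j)$ in slabs of a fixed width converge locally in the Hausdorff sense to a convex pair $(\Om,K)$, then the potentials converge locally uniformly in $\R^n$, and smoothly on compact subsets of $\Om\setminus K$. (The decay comes from barriers of the form $\cos(ax_n)\sum_{i<n}\cosh(bx_i)$. Equicontinuity comes from the supporting half-spaces of $\Om_j$ and the $(n-1)$-simplices contained in $K_j$.)
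\item Let $w\ge0$ be continuous and harmonic in $\{w>0\}$. Suppose that whenever $\phi\in C^2$, $\phi(p)=0$, $\n\phi(p)\neq0$ and $\phi^+$ touches $w$ from below (above) at $p\in\del\{w>0\}$, we have $|\n\phi(p)|\le\la$ (respectively $\ge\la$). If $\del\{w>0\}$ is locally a Lipschitz graph, then it is real analytic and $|\n w|=\la$ holds on it classically. See \cite{Caf} and \cite[Thm.~1.2]{DS} for the $C^{1,\alpha}$ regularity and \cite{KN} for the analyticity.
\item On a bounded convex domain, $r_\Om$ is strictly concave \cite{CT2}. Its only critical point is its maximum point, the \emph{harmonic centre} $z_\Om$.
\end{enumerate}

\section{Results}\label{sec:results}

\subsection{Hyperbolic solutions}

\begin{thm}\label{thm:exist}
Let $n\ge3$, let $\Om\subset\R^n$ be a bounded convex domain and let $\la>\la_\Om$. Then \eqref{B} has two convex solutions $K_\la\subset\inte M_\la$ with real analytic boundaries such that the following holds.
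\begin{enumerate}[(i)]
\item $M_\la$ contains every solution whose parameter is at most $\la$.
\item $K_\la$ is hyperbolic.
\item If $\del\Om$ is of class $C^2$, the sets $K_\la$ can be chosen so that $K_\la\to\{z_\Om\}$ in the Hausdorff sense as $\la\to\infty$.
\end{enumerate}
\end{thm}

\begin{rem}
The solution $M_\la$ is the one found in \cite{HS}. We recover it because it takes only a few lines. The new part of the theorem is $K_\la$. In contrast with the local theory in \cite{HO}, we assume no initial solution and no nondegeneracy, and for (i) and (ii) no regularity of $\del\Om$. The link between small solutions and the harmonic centre goes back to \cite{FR}. Unstable solutions of a related free boundary problem were found by a mountain pass argument in \cite{JP}; that argument gives no information on convexity.
\end{rem}

\subsection{The foliation question}

\begin{thm}\label{thm:counter}
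For every $n\ge3$ there are a bounded convex domain $\Om\subset\R^n$, with smooth boundary of positive curvature, and a number $\la_1>\la_\Om$ such that $z_\Om\notin M_{\la_1}$. In particular, no solution with $\la\le\la_1$ contains the harmonic centre.
\end{thm}

\begin{cor}\label{cor}
The domain in Theorem~\ref{thm:counter} admits no foliation by solutions. Moreover, for all large $\la$ the solution $K_\la$ of Theorem~\ref{thm:exist}(iii) is disjoint from every solution whose parameter is at most $\la_1$.
\end{cor}

\begin{rem}
\begin{enumerate}[(i)]
\item The leaves in Corollary~\ref{cor} are not assumed to be convex or connected.
\item We do not prove that $K_\la$ and $M_\la$ are the only solutions. This remaining part of the picture in the ball is left open.
\item We do not treat the plane. The counterexample has no planar version, because it needs cross-sections of different shapes.
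\end{enumerate}
\end{rem}

\section{Barriers and the flow}

\begin{lemma}\label{Lip}
Let $(\Om,K)$ be a convex pair, or let $\Om$ be bounded and convex and $K\subset\Om$ the closure of an open set with $C^2$ boundary. Put $d=\dist(K,\del\Om)$. Then
\begin{equation}\label{upper}
u_K\le\dist(\cdot,\R^n\setminus\Om)/d.
\end{equation}
If $u_K\ge1-a$ on $K+\delta B$ and $a\ge\delta/d$, then $|u_K(x)-u_K(y)|\le a$ whenever $|x-y|\le\delta$.
\end{lemma}

\begin{proof}
The distance to $\del\Om$ is concave in $\Om$, hence superharmonic. This gives \eqref{upper}. For $|e|\le\delta$, the function $v(x)=u_K(x)-u_K(x+e)$ is harmonic where both $x$ and $x+e$ lie in $\Om\setminus K$. Elsewhere $v\le a$. Indeed, for $x\in K$ this is the assumption, for $x+e\notin\Om$ it follows from \eqref{upper}, and $v\le0$ if $x+e\in K$ or $x\notin\Om$. The maximum principle gives $v\le a$ everywhere.
\end{proof}

\begin{lemma}\label{barriers}
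Let $\Om$ be bounded and convex.
\begin{enumerate}[(i)]
\item If $C$ is a lower barrier of level $\ell$, then $C\subset\Om[\ell]$ and $u_C$ is $\ell^{-1}$-Lipschitz. The same holds for every convex pair that satisfies \eqref{barrier}.
\item If $K$ has $C^2$ boundary and $|\n u_K|\le1/\ell$ on $\del K$, then $\conv K$ is a lower barrier of level $\ell$.
\item If a lower barrier $C$ of level $\ell'$ lies in a solution $K$ of level $\ell$ and meets $\del K$, then $\ell\ge\ell'$.
\item If $C_0,C_1$ are lower barriers of levels $\ell_0,\ell_1$, then $(1-\tau)C_0+\tau C_1$ is a lower barrier of level $(1-\tau)\ell_0+\tau\ell_1$ for $\tau\in[0,1]$.
\end{enumerate}
\end{lemma}

\begin{proof}
(i) Evaluating \eqref{barrier} on $\del\Om$ gives $d\ge\ell$. Now apply Lemma~\ref{Lip} with $a=\delta/\ell$.

(ii) At a point of $K$ closest to $\del\Om$, \eqref{upper} gives $|\n u_K|\ge1/d$. Hence $d\ge\ell$. As $u_K$ is $C^1$ up to $\del K$, Lemma~\ref{Lip} applies with $a=\delta(1/\ell+o(1))$ as $\delta\to0$. So $u_K$ is $\ell^{-1}$-Lipschitz and
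\[
K+\e\ell B\subset K^\e\subset(\conv K)^\e.
\]
The last set is convex by (P1), so it contains $\conv K+\e\ell B$.

(iii) If $p\in C\cap\del K$, then $u_K(x)\ge u_C(x)\ge1-|x-p|/\ell'$. Hence $|\n u_K(p)|\le1/\ell'$.

(iv) This is Borell's inequality in (P1).
\end{proof}

In particular $0<\ell_\Om\le\inr\bar\Om$, and no solution has a level above $\ell_\Om$.

Let $K$ be a solution of level $\ell$ and $u=u_K$. Let $U$ be a $C^1$ domain with $K\subset U\subset\Om$ such that $u$ is $C^1$ up to $\del U$, and let $X$ be an affine vector field. The divergence theorem for $|\n u|^2X-2(X\cdot\n u)\n u$ gives
\begin{equation}\label{stress}
\begin{split}
\int_{U\setminus K}&\big(|\n u|^2\dv X-2\langle DX\,\n u,\n u\rangle\big)\\
&=\frac{|K|}{\ell^2}\dv X+\int_{\del U}\big(|\n u|^2X\cdot\nu-2(X\cdot\n u)\,\del_\nu u\big).
\end{split}
\end{equation}
If $u$ is constant on $\del U$, the last integrand is $-|\n u|^2X\cdot\nu$. We write
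\[
\kappa=\int_\Om|\n u|^2=\frac{|\del K|}{\ell}
\]
for the capacity of $K$. It is also the flux of $u$ through each level set.

\begin{lemma}\label{inradius}
A convex solution $K$ of level $\ell$ satisfies $\inr K\ge\frac{n-2}{n}\ell$. More precisely, for $p\in K$ and $0<a<1$,
\begin{equation}\label{Poh}
(n-2)(1-a)\kappa+\int_{\{u=a\}}|\n u|^2\,(x-p)\cdot\nu=\frac{n|K|}{\ell^2}.
\end{equation}
\end{lemma}

\begin{proof}
Take $U=\{u>a\}$ and $X=x-p$ in \eqref{stress}. The boundary integral in \eqref{Poh} is nonnegative by (P1). Letting $a\to0$ gives
\begin{equation}\label{Poh2}
(n-2)\kappa\le n|K|/\ell^2.
\end{equation}
It remains to use the inequality $|K|\le|\del K|\inr K$, valid for all convex bodies.
\end{proof}

\begin{lemma}\label{centre}
If a sequence of solutions converges in the Hausdorff sense to a point $z\in\Om$, then $z=z_\Om$.
\end{lemma}

\begin{proof}
Up to a dimensional constant, $u_K/\kappa$ is the average of $G(\cdot,y)$ over $y\in\del K$. So it converges to a multiple of $G(\cdot,z)$, smoothly on compact subsets of $\Om\setminus\{z\}$. Apply \eqref{stress} with constant $X$ and with $U$ a ball of radius $\delta$ about $z$. In the limit we get, for $G=G(\cdot,z)$,
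\[
\int_{\del U}\big(|\n G|^2\nu-2\,\del_\nu G\,\n G\big)=0.
\]
As $\delta\to0$ this integral tends to $-2(n-2)|\del B|\,\n_xH_\Om(z,z)$. Since $H_\Om$ is symmetric, $z$ is a critical point of $r_\Om$, and (P4) applies.
\end{proof}

We now define the flow. For a convex body $K\subset\Om$, a time step $\e\in(0,1)$ and $s\ge0$, put
\begin{equation}\label{step}
T_{\e,s}K=K^\e\ominus\e sB.
\end{equation}
If $K$ is smooth, then to first order in $\e$ its boundary moves by $\e(1/|\n u_K|-s)\nu$. So \eqref{step} is one step of \eqref{flow} with $F=|\n u_K|$ and $f=1/s$.

\begin{lemma}\label{T}
Write $T=T_{\e,s}$.
\begin{enumerate}[(i)]
\item $TK$ is convex, increases with $K$, and contains $K\ominus\e sB$.
\item If $K\subset\Om[d]$, then $TK\subset\Om[(1-\e)d+\e s]$. In particular, $TK=K$ implies $K\subset\Om[s]$.
\item If $C$ is a lower barrier of level $\ell\ge s$, then $TC\supset C+\e(\ell-s)B$.
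\item $T_{\e,s}K$ depends continuously on $(K,s)$ as long as $\inr K>\e s$.
\end{enumerate}
\end{lemma}

\begin{proof}
Item (i) follows from (P1) and the maximum principle, item (ii) from \eqref{upper}, and item (iii) from the definition. For (iv), $K^\e$ depends continuously on $K$ by (P2), because $1-\e$ is a regular value of $u_K$. Inner parallel bodies vary continuously as long as they have interior points.
\end{proof}

\begin{lemma}\label{limit}
Let $\e_j\to0$ and $s_j\to s>0$. Let $K_j$ be convex bodies with $T_{\e_j,s_j}K_j=K_j$ and $\inf_j\inr K_j>0$. Then a subsequence converges to a convex solution of level $s$ with real analytic boundary.
\end{lemma}

\begin{proof}
Since $K_j\subset\Om[s_j]$, a subsequence converges to a convex body $K\subset\Om[s]$. By (P2), the functions $w_j=1-u_{K_j}$ converge uniformly to $w=1-u_K$. We verify the assumptions of (P3) with $\la=1/s$.

We have $K_j+\e_js_jB\subset K_j^{\e_j}$. Lemma~\ref{Lip} with $a=\e_j$ and $\delta=\e_js_j$ yields
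\[
|w_j(x)-w_j(y)|\le|x-y|/s_j+\e_j.
\]
So $w$ is $s^{-1}$-Lipschitz. This settles the test functions that touch from below.

Suppose that $\phi^+$ touches $w$ from above at $p\in\del K$, with $\phi(p)=0$ and $0<|\n\phi(p)|<1/s$. Near $p$ we have $0\le w\le\phi$ outside $\inte K$. Put
\[
\psi=(1+\eta)\phi-N\phi^2+|x-p|^2,
\]
with $\eta>0$ small and $N$ large. On a small closed ball $U\subset\Om$ about $p$ we then have
\[
\Delta\psi<0,\qquad|\n\psi|\le\beta<1/s,\qquad w-\psi\le-|x-p|^2\ \text{ on }U\setminus\inte K.
\]
Let $x_j$ maximize $w_j-\psi$ over $U\setminus\inte K_j$. Then $x_j\to p$. Since $w_j-\psi$ is strictly subharmonic in $U\setminus K_j$, we have $x_j\in\del K_j$ for large $j$. As $K_j$ is the inner parallel body of $K_j^{\e_j}$ at distance $\e_js_j$, there is a point $y_j$ with $|y_j-x_j|=\e_js_j$ and $w_j(y_j)=\e_j$. Therefore
\[
\e_j=w_j(y_j)-w_j(x_j)\le\psi(y_j)-\psi(x_j)\le\beta s_j\e_j,
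\]
which is false for large $j$.

Finally, $\del K$ is locally a Lipschitz graph because $K$ is convex. So (P3) applies.
\end{proof}

\section{Proofs of Theorems}

\subsection{Proof of Theorem \ref{thm:exist}}

Let $\ell=1/\la$. Fix a lower barrier $C$ of level $\ell_0>\ell$, and place the origin in its interior.

We first run the flow $T_{\e,\ell}$ from $\Om[\ell]$, with $\e\ell<\inr C$. By Lemma~\ref{T} the iterates decrease and contain every lower barrier of level $\ell$. Hence they converge to a fixed point with the same property. Letting $\e\to0$, Lemma~\ref{limit} gives a convex solution $M_\la$ of level $\ell$ that contains every lower barrier of level $\ell$. Together with Lemma~\ref{barriers}(ii), this proves (i). By Lemma~\ref{barriers}(iii), $C\subset\inte M_\la$.

\begin{lemma}\label{second}
There is a convex solution $K$ of level $\ell$, with real analytic boundary, such that $C\not\subset\inte K$.
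\end{lemma}

\begin{proof}
For $0<\tau\le1$ the body $\tau C$ is a lower barrier of level $\tau\ell_0$ in $\tau\Om$, hence also in $\Om$. Choose constants
\[
\frac{\ell}{\ell_0}<\tau_0<1,\qquad 0<3\rho<\min\Big\{\frac{n-2}{n}\ell,\ \tau_0\inr C\Big\},\qquad\Lambda>\inr\bar\Om.
\]
Let $\mathcal K$ be the set of convex bodies $K\subset\Om[\ell]$ with $\inr K\ge\rho$. Through support functions, $\mathcal K$ is a compact convex subset of $C(\del B)$, and it contains $C$. The function
\[
\theta(K)=\min_{\del B}\frac{h_K}{h_C}
\]
is continuous, and for $\tau>0$ we have $\theta(K)\ge\tau$ if and only if $\tau C\subset K$. With $\chi(t)=\min\{1,\max\{0,t\}\}$, define on $\mathcal K\times[0,1]$
\[
s(K,t)=(1-t)\,\Lambda\,\chi\Big(\frac{\inr K}{\rho}-2\Big)+t\,\Lambda\,\chi\Big(\frac{\theta(K)-\tau_0}{1-\tau_0}\Big).
\]
By the choice of $\rho$,
\begin{equation}\label{s}
s=0\ \text{ if }\inr K\le2\rho,\qquad s=\Lambda\ \text{ if }C\subset K.
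\end{equation}

For $\e\in(0,1)$ with $\e\Lambda<\rho$ consider the map
\[
(K,t)\mapsto\big(\Om[\ell]\cap T_{\e,s}K,\ \chi(t+\ell-s)\big),\qquad s=s(K,t).
\]
Its first component contains $K\ominus\e sB$, whose inradius is at least $\rho$ by \eqref{s}. So the map sends $\mathcal K\times[0,1]$ into itself. It is continuous by Lemma~\ref{T}(iv) and because the intersection has interior points. Schauder's theorem gives a fixed point $(K,t)$. The second component shows that $s<\ell$ forces $t=1$, and $s>\ell$ forces $t=0$.

We claim that $s\ge\ell$. If $s=0$, then $K=\Om[\ell]\cap K^\e$ is open and closed in $\Om[\ell]$. Hence $K=\Om[\ell]\supset C$, which contradicts \eqref{s}. If $0<s<\ell$, then $t=1$, and $\tau=\theta(K)$ lies in $(\tau_0,1)$. By Lemma~\ref{T},
\[
T_{\e,s}K\supset T_{\e,s}(\tau C)\supset\tau C+\e(\tau\ell_0-s)B\supset\tau'C
\]
for some $\tau'\in(\tau,1)$. Since $\tau'C\subset\Om[\ell]$, we get $\theta(K)\ge\tau'$, again a contradiction.

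As $s\ge\ell$, Lemma~\ref{T}(ii) gives $T_{\e,s}K\subset\Om[\ell]$. Thus $K=T_{\e,s}K$ and $K\subset\Om[s]$. In particular $s<\Lambda$, so $\theta(K)<1$ by \eqref{s}. If $s>\ell$, then $t=0$, and $s<\Lambda$ implies $\inr K<3\rho$.

Now let $\e\to0$. By Lemma~\ref{limit}, a subsequence of these fixed points converges to a convex analytic solution $K$ of some level $\ell'\ge\ell$, with $\theta(K)\le1$. If $\ell'>\ell$, then $\inr K\le3\rho<\frac{n-2}{n}\ell'$, in contradiction to Lemma~\ref{inradius}. Hence $\ell'=\ell$.
\end{proof}

Let $K_\la$ be this solution. Then $K_\la\subset M_\la$ and $K_\la\ne M_\la$. At a common boundary point the Hopf lemma would give $|\n u_{M_\la}|<|\n u_{K_\la}|$, so in fact $K_\la\subset\inte M_\la$. For small $\eta>0$, the body $(1-\eta)M_\la+\eta C$ still contains $K_\la$ in its interior. By Lemma~\ref{barriers}(iv) it is a lower barrier of a level greater than $\ell$. A second application of Lemma~\ref{barriers}(iv) shows that $K_\la$ is hyperbolic. This proves (ii).

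We may use the same $C$ for all $\ell<\ell_0$. Hence (iii) follows from the next lemma.

\begin{lemma}
Let $\del\Om$ be of class $C^2$. Let $K_j$ be convex solutions of levels $\ell_j\to0$ with $C\not\subset\inte K_j$. Then $K_j\to\{z_\Om\}$.
\end{lemma}

\begin{proof}
We drop the index $j$ and write $c$ for positive constants independent of $j$. We may assume that $K_j$ converges to a compact convex set $K_\infty\subset\bar\Om$ of dimension $d$.

\emph{Step 1: $d\le n-2$.} By scaling there is $A=A(n)$ such that $p+A\ell B$ is a lower barrier of level greater than $\ell$ for every $p\in\Om[2A\ell]$. By Lemma~\ref{barriers}(iii), the set of those $p$ for which this ball lies in $K$ is open and closed in $\Om[2A\ell]$. For large $j$ it cannot be all of $\Om[2A\ell]$, because $C\not\subset\inte K$. So it is empty, and $\inr K\le2A\ell$. Consequently
\begin{equation}\label{vol}
|K|/\ell^2\le2A\kappa.
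\end{equation}
Apply \eqref{stress} with $U=\Om$ and $X=x-p$, where $p$ is the centre of an inball of $\Om$. This gives
\begin{equation}\label{wall}
\int_{\del\Om}|\n u|^2\le c\kappa.
\end{equation}
Since $\int_{\del\Om}|\n u|=\kappa$, the Cauchy--Schwarz inequality shows that $\kappa$ is bounded. Hence $|\del K|=\ell\kappa\to0$, and $d\le n-2$.

In particular $K_\infty$ has zero capacity. So $u\to0$ uniformly outside any neighbourhood of $K_\infty$. By the boundary gradient estimate, the same is true of $|\n u|$ on $\del\Om$.

\emph{Step 2: $d=0$.} Suppose that $d\ge1$. Move the origin into $K_\infty$ and write $x=x'+x''$, with $x'$ in the span of $K_\infty$ and $x''$ orthogonal to it. Split $\n u=\n'u+\n''u$ accordingly. We claim that
\begin{equation}\label{parallel}
\int_\Om|\n'u|^2=o(\kappa).
\end{equation}
Choose points $p_0,\dots,p_d\in K$ that converge to affinely independent points, and let $p$ be their barycentre. By (P1) the functions $-(x-p_i)\cdot\n u$ are nonnegative. Their mean is $\phi=-(x-p)\cdot\n u$. Hence $|(p_i-p_0)\cdot\n u|\le(d+1)\phi$, and
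\[
|\n'u|\le c\phi+o(1)|\n u|.
\]
So it suffices to show that $\int|\n u|\phi=o(\kappa)$. By the coarea formula,
\[
\int_\Om|\n u|\phi=\int_0^1I(a)\,da,\qquad I(a)=\int_{\{u=a\}}|\n u|\,(x-p)\cdot\nu\le c\kappa.
\]
Fix $a$. The minimal width $\omega$ of $\{u\ge a/2\}$ tends to zero. The Poincar\'e inequality for $(u-a/2)^+$ gives $|\{u\ge a\}|\le4a^{-2}\omega^2\kappa$. By the Cauchy--Schwarz inequality, \eqref{Poh} and \eqref{vol},
\[
I(a)^2\le\frac{n|K|}{\ell^2}\cdot n|\{u\ge a\}|\le c\,a^{-2}\omega^2\kappa^2.
\]
Dominated convergence now proves \eqref{parallel}.

Apply \eqref{stress} with $U=\Om$ and $X=x''$. The boundary integral is $o(\kappa)$. Indeed, for each $\delta>0$ the part where $|x''|\le\delta$ is at most $c\delta\kappa$ by \eqref{wall}, and on the remaining part $|\n u|\to0$ uniformly. With \eqref{parallel} we obtain
\[
\frac{|K|}{\ell^2}=\Big(1-\frac2{n-d}+o(1)\Big)\kappa.
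\]
This contradicts \eqref{Poh2}.

\emph{Step 3.} Thus $K_\infty=\{z\}$. Suppose that $z\in\del\Om$. The function $v=u/\kappa$ is a fixed multiple of an average of Green functions whose poles tend to $z$. So $v\to0$ uniformly away from $z$, and the same holds for $|\n v|$ on $\del\Om$. On the other hand, $\int_{\del\Om}|\n v|=1$. Hence
\[
\int_{\del\Om}|\n v|^2\,\nu\cdot\nu(z)>0
\]
for large $j$. This contradicts \eqref{stress} with the constant field $X=\nu(z)$. So $z\in\Om$, and Lemma~\ref{centre} gives $z=z_\Om$.
\end{proof}

\subsection{Proof of Theorem \ref{thm:counter}}

Unless stated otherwise, points are now written as $(x,y)\in\R\times\R^{n-1}$. For a bounded convex domain $D\subset\R^{n-1}$ put
\[
\fm(D)=\ell_{\R\times D},\qquad\fr(D)=\sup_{\R\times D}r_{\R\times D}.
\]
These quantities are positive, finite, translation invariant, monotone and homogeneous of degree one. Hence they are continuous in $D$.

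We begin with a way of producing lower barriers from local limits.

\begin{lemma}\label{local}
Let $(Z_k,E_k)$ be bounded convex pairs in a fixed slab, let $0<a<1$ and $\ell>0$. Suppose that for every choice of $p_k\in E_k$, every subsequence of $(Z_k-p_k,E_k-p_k)$ has a further subsequence converging to a convex pair $(Z,E)$ with
\[
|\n u_E|\le1/\ell\quad\text{on }\{u_E=a\}.
\]
Then $\liminf_k\ell_{Z_k}\ge a\ell$.
\end{lemma}

\begin{proof}
Write $u_k=u_{E_k}$, and let $q_k$ maximize $|\n u_k|$ on $\{u_k=a\}$. The smooth convex body $\{u_k\ge a\}$ has the potential $\min\{1,u_k/a\}$. By Lemma~\ref{barriers}(ii) it is a lower barrier of level $a/|\n u_k(q_k)|$.

By the decay in (P2), $q_k$ is at bounded distance from some $p_k\in E_k$. Along a suitable subsequence of any given subsequence, $q_k-p_k$ converges to a point where $u_E=a$. This point lies in $Z\setminus E$, where the convergence is smooth. Hence $\limsup_k|\n u_k(q_k)|\le1/\ell$.
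\end{proof}

\begin{lemma}\label{ratio}
The ratio $\fm/\fr$ is not constant.
\end{lemma}

\begin{proof}
Put $\gamma=1/3$ if $n=3$, and $\gamma=1/4$ if $n\ge4$. We show that $\fm/\fr\le\gamma$ for a ball, and that $\fm/\fr>\gamma$ for a wide box.

\emph{The ball.} Let $D$ be the open unit ball of $\R^{n-1}$. Let $C$ be a lower barrier of level $\ell$ in a bounded convex subdomain of $\R\times D$, and let $\varrho=\max_C|y|$. Then $u_C$ lies below the potential of $\R\times\varrho\bar D$ in $\R\times D$. Comparing this with \eqref{barrier} at a point of $C$ where $|y|=\varrho$, we find
\[
\ell\le\varrho\log\frac1\varrho\le\frac1e\quad(n=3),\qquad
\ell\le\frac{\varrho-\varrho^{n-2}}{n-3}\le\varrho(1-\varrho)\le\frac14\quad(n\ge4).
\]
The cylinder contains the open unit ball of $\R^n$, so $\fr(D)\ge1$. This settles the case $n\ge4$.

For $n=3$ we need a slightly better bound on $\fr(D)$. The polynomials
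\[
P_2=x^2+\tfrac12(1-|y|^2),\qquad P_4=x^4+3x^2(1-|y|^2)+\tfrac38(|y|^4-4|y|^2+3)
\]
are harmonic, and they equal $x^2$ and $x^4$ on $\{|y|=1\}$. Moreover,
\[
(1+\sigma)^{-1/2}\le1-\tfrac{13}{48}\sigma+\tfrac5{144}\sigma^2\qquad(\sigma\ge0).
\]
Indeed, the right side interpolates the left side at $\sigma=0$ and to first order at $\sigma=3$, and the left side has a negative third derivative. So the harmonic function $P=1-\frac{13}{48}P_2+\frac5{144}P_4$ dominates $|(x,y)|^{-1}$ on the boundary of $Z=(-L,L)\times D$ if $L$ is large. Hence
\[
H_Z(0,0)\le P(0)=\frac{347}{384},\qquad\frac{\fm(D)}{\fr(D)}\le\frac{347}{384\,e}<\frac13.
\]

\emph{The box.} Use coordinates $(x',x_n)\in\R^{n-1}\times\R$, and let $S=\{|x_n|<\pi/2\}$. The cylinders over the boxes $D_\omega=(-\omega,\omega)^{n-2}\times(-\pi/2,\pi/2)$ increase to $S$. So $\fm(D_\omega)\to\ell_S$ as $\omega\to\infty$, while $\fr(D_\omega)\le\sup r_S$.

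We apply Lemma~\ref{local} to
\[
Z_k=S\cap\{|x'|<2k\},\qquad E_k=\{|x'|\le k,\ x_n=0\}.
\]
The limit domain is $S$. The limit set is either $\{x_n=0\}$ or, up to a horizontal motion, $\{x_1\ge0,\ x_n=0\}$. The corresponding potentials are
\[
1-\frac2\pi|x_n|\qquad\text{and}\qquad\frac2\pi\operatorname{Re}\Phi,\quad\text{where }\Phi=\arcsin e^{x_1+ix_n}.
\]
We have $\Phi'=\tan\Phi$, and $|\tan\Phi|=1$ where $\operatorname{Re}\Phi=\pi/4$. (This level curve is the classical constant field profile of Rogowski \cite{Rog}.) So in both cases $|\n u|=2/\pi$ on $\{u=1/2\}$, and we conclude that $\ell_S\ge\pi/4$.

At a point $z$ with distances $b$ and $\pi-b$ from the walls of $S$, the method of images gives
\[
H_S(z,z)=2^{2-n}\sum_{i\ge0}\Big((i\pi+b)^{2-n}+(i\pi+\pi-b)^{2-n}-2(i\pi+\pi)^{2-n}\Big).
\]
This is convex in $b$ and symmetric about $b=\pi/2$. Its minimum is therefore $2\pi^{2-n}\sum_{i\ge1}(-1)^{i-1}i^{2-n}$. For $n=3$ we get $\sup r_S\le\pi/(2\log2)$, so $\ell_S/\sup r_S\ge\frac12\log2>\frac13$. For $n\ge4$ the alternating sum is at least $3/4$, so $\sup r_S<\pi$ and $\ell_S/\sup r_S>\frac14$. Hence $\fm(D_\omega)/\fr(D_\omega)>\gamma$ for large $\omega$.
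\end{proof}

\begin{lemma}\label{choice}
There are bounded convex domains $D_0,D_1\ni0$ with the following property. If $D_t=(1-t)D_0+tD_1$, then $\fm(D_t)$ and $\fr(D_t)$ attain their maxima over $[0,1]$ at unique points $t_{\fm}$ and $t_{\fr}$, and $t_{\fm}\ne t_{\fr}$.
\end{lemma}

\begin{proof}
By Lemma~\ref{ratio} there are $A_0,A_1\ni0$ with different values of $\fm/\fr$. Put $A_\sigma=(1-\sigma)A_0+\sigma A_1$. For $\beta\in\R$ take $D_0=A_0$ and $D_1=e^\beta A_1$. Then
\[
D_t=\frac{A_\sigma}{1-\sigma+\sigma e^{-\beta}},\qquad t=\frac{\sigma e^{-\beta}}{1-\sigma+\sigma e^{-\beta}}.
\]
For $g\in\{\fm,\fr\}$ let
\[
\Psi_g(\beta)=\max_{t\in[0,1]}\log g(D_t)=\max_{\sigma\in[0,1]}\Big(\log g(A_\sigma)-\log(1-\sigma+\sigma e^{-\beta})\Big).
\]
The $\beta$-derivative of the last bracket is $t$. So $\Psi_g$ is Lipschitz, and wherever it is differentiable the maximizing $t$ is unique and equals $\Psi_g'(\beta)$.

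If $\beta$ is very negative, then $D_1\subset D_0$ and $\Psi_g=\log g(A_0)$. If $\beta$ is large, then $D_0\subset D_1$ and $\Psi_g=\beta+\log g(A_1)$. Thus $\Psi_{\fm}-\Psi_{\fr}$ is not constant. Hence there is a $\beta$ at which both derivatives exist and differ.
\end{proof}

Fix such $D_0,D_1$. The domains
\[
Q_j=\{(x,y):0<x<j,\ y\in D_{x/j}\}
\]
are convex and lie in a fixed slab. Let $\Om_j\subset Q_j$ be a convex domain with smooth boundary of positive curvature, at Hausdorff distance at most $1/j$ from $Q_j$. For $0<t<1$, every compact subset of $\R\times D_t$ has a translate in $\Om_j$ once $j$ is large. By monotonicity, scaling and continuity in $t$,
\begin{equation}\label{lower}
\liminf_j\ell_{\Om_j}\ge\fm(D_{t_{\fm}}),\qquad\liminf_j\max r_{\Om_j}\ge\fr(D_{t_{\fr}}).
\end{equation}

\begin{lemma}\label{place1}
Let $\xi_j$ be the $x$-coordinate of the harmonic centre $z_j$ of $\Om_j$. Then $\xi_j/j\to t_{\fr}$.
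\end{lemma}

\begin{proof}
Suppose that $\xi_j/j\to t$ along a subsequence, and fix $L,\delta>0$. For large $j$ the set $U_j=\Om_j\cap\{|\cdot-z_j|<L\}$ lies in $\R\times(1+\delta)D_t$. By the maximum principle $H_{U_j}(\cdot,z_j)\le H_{\Om_j}(\cdot,z_j)+L^{2-n}$. Therefore
\[
\big((1+\delta)\fr(D_t)\big)^{2-n}\le r_{\Om_j}(z_j)^{2-n}+L^{2-n}.
\]
Let $j\to\infty$, then $L\to\infty$ and $\delta\to0$. With \eqref{lower} we get $\fr(D_t)\ge\fr(D_{t_{\fr}})$, so $t=t_{\fr}$.
\end{proof}

\begin{lemma}\label{place2}
Along a subsequence, let $C_j$ be lower barriers in $\Om_j$ of levels $\ell_j\to\ell>0$. Let $x_j$ be the smallest (or the largest) value of $x$ on $C_j$, and suppose that $x_j/j\to t$. Then $\fm(D_t)\ge\ell$.
\end{lemma}

\begin{proof}
We treat the smallest value; the other case is symmetric. Translate so that $x_j=0$. Fix $\delta\in(0,1)$ and put $\ell'=(1-\delta)\ell$.

The body $C_j^\delta$ contains $C_j+\delta\ell_jB$, and by (P2) it stays at bounded distance from $C_j$. Its potential $\min\{1,u_{C_j}/(1-\delta)\}$ has Lipschitz constant at most $1/((1-\delta)\ell_j)$. Hence a subsequence of $(\Om_j,C_j^\delta)$ converges to a convex pair $(I\times D_t,C)$. Here $I$ is an interval, $C$ has interior points, $x$ is bounded below on $C$, and \eqref{barrier} holds with level $\ell'$. Enlarging the domain to $Z=\R\times D_t$ preserves \eqref{barrier}. By Lemma~\ref{barriers}(i), the potential of $C$ in $Z$ has Lipschitz constant at most $1/\ell'$.

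Put $Z_k=(-2k,2k)\times D_t$. If $C$ is bounded, let $E_k=C$. Otherwise the cross-sections of $C$ increase with $x$; let $A$ be the closure of their union. In this case we close $C$ up with its mirror image and put
\[
E_k=\{(x,y):(k-|x|,y)\in C\}.
\]
This set is the intersection of a translate of $C$ with its reflection in $\{x=0\}$, so it is a convex body for large $k$.

Up to translations, every limit in Lemma~\ref{local} has the domain $Z$, and the limit set is $C$, its mirror image, or $\R\times A$. The last set is itself a limit of translates of $C$. So by (P2) all limit potentials have Lipschitz constant at most $1/\ell'$. Lemma~\ref{local} with $a=1-\delta$ gives $\fm(D_t)\ge(1-\delta)^2\ell$. Let $\delta\to0$.
\end{proof}

We can now complete the proof of Theorem~\ref{thm:counter}. For large $j$ put $\ell_j=\ell_{\Om_j}-1/j$, and let $M_j$ be the maximal solution of level $\ell_j$ in $\Om_j$. It is a lower barrier of that level. The numbers $\ell_j$ are bounded, and by \eqref{lower} each of their limit points is at least $\fm(D_{t_{\fm}})$. Since $t_{\fm}$ is the only maximum point of $\fm(D_t)$, Lemma~\ref{place2} gives
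\[
\frac1j\min_{M_j}x\to t_{\fm},\qquad\frac1j\max_{M_j}x\to t_{\fm}.
\]
By Lemma~\ref{place1} and $t_{\fm}\ne t_{\fr}$, we have $z_j\notin M_j$ for large $j$. For such $j$, take $\Om=\Om_j$ and $\la_1=1/\ell_j$. The last sentence of the theorem follows from Theorem~\ref{thm:exist}(i).\qed

\subsection{Proof of Corollary \ref{cor}}

All solutions with parameter at most $\la_1$ lie in the compact set $M_{\la_1}$, which does not contain $z_\Om$. Since $K_\la\to\{z_\Om\}$, the second assertion follows.

Suppose that $f$ is a foliation by solutions. As $s\to0$, the compact sets $\{f\le s\}$ decrease to the zero of $f$. By Lemma~\ref{centre} this point is $z_\Om$. Now let $s$ be the maximum of $f$ on $M_{\la_1}$. Then $0<s<1$, and the solution $\{f\le s\}$ contains the lower barrier $M_{\la_1}$, which meets its boundary. By Lemma~\ref{barriers}(iii) its parameter is at most $\la_1$. But it contains $z_\Om$, in contradiction to Theorem~\ref{thm:counter}.\qed

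\end{document}
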